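\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Traj}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\co}{co}

\begin{document}

\title{A Short Proof of the Integral Funnel Estimate\\ for Scalar Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

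\begin{abstract}
\noindent Pogodaev showed that the cone in Kru\v{z}kov's local $L^1$ estimate
can be replaced by the backward integral funnel of a differential inclusion. His
proof rests on fine regularity properties of the funnel. We give a short proof
that needs none of them. The distance to the slices of the funnel, multiplied by
an exponential in time, yields a test function for which the transport term has
the right sign, so no boundary layer has to be estimated. The argument applies
to all compact sets and to time-dependent bounds, and it asks less of the flux.

\medskip

\noindent\textit{2020 Mathematics Subject Classification: 35L65, 34A60, 93B03}
\end{abstract}

\section{Introduction}

This note concerns the domain of dependence of Kru\v{z}kov solutions to the
Cauchy problem
\begin{gather}
\label{eq:pde}
\partial_t u+\diver\big(f(t,x,u)\big)=0,\\
\label{eq:data}
u(0,x)=u_0(x),\qquad x\in\R^n.
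\end{gather}
Let $u$ and $\bar u$ be two solutions with values in $[a,b]$. By Kru\v{z}kov's
theorem~\cite{Kruzkov}, their $L^1$ distance on a ball at time $\tau$ is at most
their $L^1$ distance on a larger ball at an earlier time $\tau_0$. This estimate
sees only the maximal length of the characteristic velocities $\partial_uf$.
Pogodaev~\cite[Theorem~3.3]{Pogodaev} also took into account their directions
and their dependence on $(t,x)$. He proved that
\begin{equation}
\label{eq:intro}
\int_K|u(\tau,x)-\bar u(\tau,x)|\dd x
\le\int_{\Omega^-_{\tau_0}(K)}|u(\tau_0,x)-\bar u(\tau_0,x)|\dd x,
\end{equation}
where $\Omega^-_t(K)$ is the set of positions at time $t$ of the trajectories of
\[
\dot y(s)\in\co\partial_uf\big(s,y(s),[a,b]\big),\qquad y(\tau)\in K.
\]
In his theorem $K$ is a compact tubular neighbourhood, that is, the closed
$r$-neighbourhood of a compact set for some $r>0$.

The proof in~\cite{Pogodaev} tests Kru\v{z}kov's inequality for $|u-\bar u|$
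with a cutoff of the space-time distance to the funnel swept out by these
trajectories. This leaves error terms in a thin layer around the funnel, which
is split into five parts. To treat them, the proof uses Clarke's description of
the proximal normals to the funnel, an interior ball property, the
rectifiability of the boundary, and a formula for the outer Minkowski content.

For fluxes independent of $(t,x)$, Alibaud, Endal and Jakobsen~\cite{AEJ} found
a second proof, valid for Borel sets $K$. They establish a weighted $L^1$
contraction, which also covers degenerate diffusion. The weight is the minimal
viscosity solution of a Hamilton--Jacobi--Bellman equation, and a representation
formula for it gives~\eqref{eq:intro}. For linear hyperbolic systems, sharp
domains of determinacy were obtained through Hamilton--Jacobi equations
in~\cite{JMR} and without them in~\cite{Rauch}. For the continuity equation,
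inequalities similar to~\eqref{eq:intro} follow from the superposition
principle; see, e.g.,~\cite{EM}.

We prove~\eqref{eq:intro} for fluxes $f(t,x,u)$ and all compact $K$ by testing
with a cutoff of the explicit function
\[
V(t,x)=e^{Lt}\dist\big(x,\Omega^-_t(K)\big),
\]
where $L$ is a Lipschitz constant of $\partial_uf$ in $x$. A comparison of two
solutions of one ordinary differential equation shows that
$V_t+v\cdot\nabla V\ge0$ for every admissible velocity $v$. Hence the integral
of $|u-\bar u|$ against any nonincreasing cutoff of $V$ is monotone in time, and
there are no error terms. Geometric measure theory, proximal analysis, viscosity
solutions and the superposition principle play no role.

The starting point is the same as in~\cite{Pogodaev}: Kru\v{z}kov's inequality,
written with an averaged velocity and tested with a cutoff of a distance. The use
of weights that satisfy a Hamilton--Jacobi inequality is the principle
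behind~\cite{AEJ}. Gronwall estimates for the distance to an invariant set are
classical in the theory of flow invariance~\cite{Bony,Brezis,CNV}, and the
monotonicity of $V$ is an elementary case of Filippov's estimate for Lipschitz
inclusions~\cite{Filippov67}. Our contribution is to notice that this
monotonicity can replace the whole regularity theory of the funnel.

Section~2 introduces funnels and proves the inequality for $V$. Section~3
contains the theorem and its proof, and Section~4 draws three consequences. The
Appendix recalls why the set of trajectories is compact. Apart from textbook
analysis, the only result used without proof is Kru\v{z}kov's inequality of 1970
(Lemma~\ref{lem:kruzkov}), which is quoted in~\cite{Pogodaev} as well.

\section{Integral funnels and their distance functions}

\paragraph{Notation.} We write $|x|$ and $x\cdot y$ for the Euclidean norm and
scalar product, $B(x,r)$ for a closed ball, and $\co A$ for the closed convex
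hull of $A$. The gradient $\nabla$ is taken in $x$.

\medskip

Let $0\le\tau_0<\tau$, let $U\subset\R$ be a compact interval, and let
$g\colon[\tau_0,\tau]\times\R^n\times U\to\R^n$ be such that
\begin{enumerate}
\item[$(\mathbf{g_1})$] $g$ is jointly continuous;
\item[$(\mathbf{g_2})$] $|g(t,x,w)-g(t,x',w)|\le L|x-x'|$ for some $L\ge0$ and
all $t,x,x',w$.
\end{enumerate}
A \emph{trajectory} is an absolutely continuous map
$y\colon[\tau_0,\tau]\to\R^n$ with
\begin{equation}
\label{eq:inclusion}
\dot y(t)\in F\big(t,y(t)\big)\quad\text{for a.e. }t,
\qquad\text{where}\quad F(t,x)=\co g(t,x,U).
\end{equation}
For example, fix $w\in U$. Through each point of $[\tau_0,\tau]\times\R^n$ there
passes a unique solution of
\begin{equation}
\label{eq:ode}
\dot z(s)=g\big(s,z(s),w\big),\qquad s\in[\tau_0,\tau],
\end{equation}
and it is a trajectory of class $C^1$.

\begin{definition}
For a nonempty compact set $K\subset\R^n$, let $\Traj(K)$ be the set of
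trajectories with $y(\tau)\in K$. The union $\Omega^-(K)$ of their graphs is the
\emph{backward integral funnel} of $K$. Its \emph{slices} are
\[
\Omega^-_t(K)=\{y(t)\colon y\in\Traj(K)\},\qquad t\in[\tau_0,\tau].
\]
\end{definition}

Solving~\eqref{eq:ode} backward from the points of $K$, we see that
$\Omega^-_\tau(K)=K$. We need the following standard fact, which goes back to
Filippov~\cite{Filippov62} and is proved in the Appendix.

\begin{proposition}
\label{prop:compact}
The trajectories in $\Traj(K)$ have a common Lipschitz constant, and $\Traj(K)$
is compact in the uniform norm. In particular, the funnel and its slices are
compact.
\end{proposition}

The next proposition is the main step of the proof.

\begin{proposition}
\label{prop:V}
The function
\begin{equation}
\label{eq:V}
V(t,x)=e^{Lt}\dist\big(x,\Omega^-_t(K)\big)=e^{Lt}\min_{y\in\Traj(K)}|x-y(t)|
\end{equation}
is locally Lipschitz on $[\tau_0,\tau]\times\R^n$. At almost every point $(t,x)$,
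\begin{equation}
\label{eq:sign}
V_t(t,x)+v\cdot\nabla V(t,x)\ge0\qquad\text{for all }v\in F(t,x).
\end{equation}
\end{proposition}

\begin{proof}
The functions $(t,x)\mapsto|x-y(t)|$ have a common Lipschitz constant, so $V$ is
locally Lipschitz. By Rademacher's theorem, it suffices to prove~\eqref{eq:sign}
at a point $(t,x)$, $\tau_0<t<\tau$, where $V$ is differentiable.

Let $y$ attain the minimum in~\eqref{eq:V} at this point, and fix $w\in U$. Let
$\xi$ and $\eta$ solve~\eqref{eq:ode} with $\xi(t)=x$ and $\eta(t)=y(t)$.
Following $\eta$ up to time $t$ and $y$ afterwards gives a trajectory that ends
in $K$. Hence $\eta(s)\in\Omega^-_s(K)$ for $s\le t$, and Gronwall's inequality
gives
\[
V\big(s,\xi(s)\big)\le e^{Ls}|\xi(s)-\eta(s)|\le e^{Lt}|\xi(t)-\eta(t)|
=V\big(t,\xi(t)\big),\qquad \tau_0\le s\le t.
\]
So the derivative of $s\mapsto V(s,\xi(s))$ at $s=t$ is nonnegative. This
is~\eqref{eq:sign} for $v=g(t,x,w)$. The left-hand side of~\eqref{eq:sign} is
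affine in $v$, so the inequality extends to $\co g(t,x,U)$.
\end{proof}

\begin{remark}
The plain distance would not satisfy~\eqref{eq:sign}. For $g=-Lx$ with $L>0$ and
$K=\{0\}$, it equals $|x|$ and decays like $e^{-Lt}$ along trajectories.
\end{remark}

\section{The modified Kru\v{z}kov theorem}

\paragraph{Assumptions.} From now on, the flux
$f\colon[0,\infty)\times\R^n\times\R\to\R^n$ satisfies:
\begin{enumerate}
\item[$(\mathbf{f_1})$] $f$ is of class $C^1$;
\item[$(\mathbf{f_2})$] for each compact interval $U$ there is $L\ge0$ such
that, for all $w\in U$ and all $t,t',x,x'$,
\[
|\partial_uf(t,x,w)-\partial_uf(t',x',w)|\le L\big(|t-t'|+|x-x'|\big).
\]
\end{enumerate}
Both conditions are among the hypotheses of~\cite{Pogodaev}. That paper also
requires $\partial_uf$ to be differentiable in $x$ with a Lipschitz derivative,
which we do not need.

\begin{definition}
A bounded measurable function $u\in C^0\big([0,\infty);L^1_{loc}(\R^n)\big)$
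with $u(0,\cdot)=u_0$ is a \emph{Kru\v{z}kov solution}
of~\eqref{eq:pde},~\eqref{eq:data} if, for every $k\in\R$,
\[
\partial_t|u-k|+\diver\Big(\sgn(u-k)\big[f(t,x,u)-f(t,x,k)\big]\Big)
+\sgn(u-k)\,(\diver_xf)(t,x,k)\le0
\]
in the sense of distributions on $(0,\infty)\times\R^n$.
\end{definition}

\begin{lemma}[S.~N.~Kru\v{z}kov {\cite[\S3, formula (3.12)]{Kruzkov}}]
\label{lem:kruzkov}
Let $f$ be of class $C^1$, with $\partial_tf$ and $\partial_xf$ Lipschitz in $u$
on compact sets. Then any two Kru\v{z}kov solutions $u,\bar u$ of~\eqref{eq:pde}
satisfy
\begin{equation}
\label{eq:kruzkov}
\iint\Big(|u-\bar u|\,\varphi_t
+\sgn(u-\bar u)\big[f(t,x,u)-f(t,x,\bar u)\big]\cdot\nabla\varphi\Big)
\dd x\dd t\ge0
\end{equation}
for all nonnegative $\varphi\in C_c^\infty\big((0,\infty)\times\R^n\big)$.
\end{lemma}

The lemma applies under our assumptions. Indeed, by $(\mathbf{f_2})$ the
difference $f(\cdot,\cdot,w)-f(\cdot,\cdot,w')$ is $L|w-w'|$-Lipschitz in $t$
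and in $x$ for $w,w'\in U$, so its partial derivatives are bounded by $L|w-w'|$.

\begin{theorem}
\label{thm:main}
Assume $(\mathbf{f_1})$, $(\mathbf{f_2})$, and let $0\le\tau_0\le\tau$. Let $u$
and $\bar u$ be Kru\v{z}kov solutions of~\eqref{eq:pde} whose values lie in
$[a,b]$ almost everywhere on $[\tau_0,\tau]\times\R^n$. Then, for every nonempty
compact set $K\subset\R^n$,
\begin{equation}
\label{eq:main}
\int_K|u(\tau,x)-\bar u(\tau,x)|\dd x
\le\int_{\Omega^-_{\tau_0}(K)}|u(\tau_0,x)-\bar u(\tau_0,x)|\dd x,
\end{equation}
where $\Omega^-(K)$ is the backward integral funnel for
$F(t,x)=\co\partial_uf\big(t,x,[a,b]\big)$.
\end{theorem}

\begin{proof}
For $\tau_0=\tau$ the funnel is $\{\tau\}\times K$ and there is nothing to
prove. For $\tau_0<\tau$, Section~2 applies with $g=\partial_uf$ and $U=[a,b]$.

\textbf{1.} Put
\[
\rho=|u-\bar u|,\qquad
v(t,x)=\int_0^1\partial_uf\big(t,x,\lambda u(t,x)+(1-\lambda)\bar u(t,x)\big)\dd\lambda .
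\]
Being an average of points of a closed convex set, $v(t,x)$ lies in $F(t,x)$
almost everywhere in the strip $(\tau_0,\tau)\times\R^n$. Since
$f(t,x,u)-f(t,x,\bar u)=(u-\bar u)v$, inequality~\eqref{eq:kruzkov} reads
\begin{equation}
\label{eq:transport}
\iint\rho\,(\varphi_t+v\cdot\nabla\varphi)\dd x\dd t\ge0 .
\end{equation}
It remains true for nonnegative Lipschitz $\varphi$ with compact support in the
strip, because $\rho$ and $\rho v$ are locally bounded and the derivatives of
the mollifications of $\varphi$ converge in $L^1$ to those of $\varphi$.

\textbf{2.} Fix a smooth nonincreasing $\chi\colon\R\to[0,1]$ with $\chi(0)=1$
and $\chi(1)=0$. With $V$ from~\eqref{eq:V} and $\eps>0$, set
\[
\psi_\eps=\chi(V/\eps),\qquad
m_\eps(t)=\int_{\R^n}\rho(t,x)\,\psi_\eps(t,x)\dd x .
\]
The function $\psi_\eps$ is Lipschitz with compact support in
$[\tau_0,\tau]\times\R^n$. As $\rho$ is continuous in time with values in
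$L^1_{loc}$, the function $m_\eps$ is continuous on $[\tau_0,\tau]$. By
Proposition~\ref{prop:V},
\[
\partial_t\psi_\eps+v\cdot\nabla\psi_\eps
=\eps^{-1}\chi'(V/\eps)\,\big(V_t+v\cdot\nabla V\big)\le0\qquad\text{a.e.}
\]
Taking $\varphi=\vartheta(t)\psi_\eps(t,x)$ in~\eqref{eq:transport}, we
therefore get $\int\vartheta'(t)\,m_\eps(t)\dd t\ge0$ for every nonnegative
$\vartheta\in C_c^\infty(\tau_0,\tau)$. Thus $m_\eps$ is nonincreasing, and
$m_\eps(\tau)\le m_\eps(\tau_0)$.

\textbf{3.} Each slice $\Omega^-_t(K)$ is closed, so $\psi_\eps(t,\cdot)$
decreases pointwise to its indicator function as $\eps\downarrow0$. Since
$\Omega^-_\tau(K)=K$, dominated convergence turns
$m_\eps(\tau)\le m_\eps(\tau_0)$ into~\eqref{eq:main}.
\end{proof}

\section{Corollaries}

The statements below are counterparts of those in~\cite[Section~4]{Pogodaev}.
Assumptions $(\mathbf{f_1})$, $(\mathbf{f_2})$ remain in force, and
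$\tau_0<\tau$.

\subsection{Bounds that vary in time}

In~\cite{Pogodaev}, such bounds are approximated by step functions, and the
corresponding slices are shown to converge in measure. Here no approximation is
needed, because Section~2 requires only continuity in $t$.

\begin{corollary}
\label{cor:time}
Let $a\le b$ be continuous functions on $[\tau_0,\tau]$, and let $u,\bar u$ be
Kru\v{z}kov solutions with $u(t,x),\bar u(t,x)\in[a(t),b(t)]$ almost everywhere
on $[\tau_0,\tau]\times\R^n$. Then~\eqref{eq:main} holds with
$F(t,x)=\co\partial_uf\big(t,x,[a(t),b(t)]\big)$.
\end{corollary}

\begin{proof}
Take $U=[0,1]$ and $g(t,x,w)=\partial_uf\big(t,x,(1-w)a(t)+wb(t)\big)$. This map
satisfies $(\mathbf{g_1})$, $(\mathbf{g_2})$, and $v(t,x)\in F(t,x)$ almost
everywhere, as before. The proof of Theorem~\ref{thm:main} applies unchanged.
\end{proof}

\subsection{The domain of dependence}

\begin{corollary}
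\label{cor:domain}
In the setting of Corollary~\ref{cor:time}, let $\tau_0=0$ and $x\in\R^n$. If
$u(0,\cdot)=\bar u(0,\cdot)$ a.e.\ on an open set
$O\supseteq\Omega^-_0(\{x\})$, then $u(\tau,\cdot)=\bar u(\tau,\cdot)$ a.e.\ on
$B(x,r)$ for some $r>0$.
\end{corollary}

\begin{proof}
The compact sets $\{y\in\Traj(B(x,r))\colon y(0)\notin O\}$, $r>0$, are nested
and have empty intersection. Hence one of them is empty, which means that
$\Omega^-_0(B(x,r))\subseteq O$. Apply Corollary~\ref{cor:time} with $K=B(x,r)$.
\end{proof}

\subsection{Propagation of the support}

\begin{corollary}
Suppose that $f(t,x,0)\equiv0$. Let $a\le0\le b$ be continuous on $[0,\tau]$,
and let $u$ be a Kru\v{z}kov solution of~\eqref{eq:pde},~\eqref{eq:data} with
$a(t)\le u(t,x)\le b(t)$ a.e.\ on $[0,\tau]\times\R^n$. Then, with $F$ as in
Corollary~\ref{cor:time} and $\spt$ denoting the essential support,
\[
\spt u(\tau,\cdot)\subseteq
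\{y(\tau)\colon y\text{ is a trajectory on }[0,\tau],\ y(0)\in\spt u_0\}.
\]
\end{corollary}

\begin{proof}
If $x$ does not belong to the right-hand side, then the open set
$O=\R^n\setminus\spt u_0$ contains $\Omega^-_0(\{x\})$. Apply
Corollary~\ref{cor:domain} with the solution $\bar u\equiv0$.
\end{proof}

\section{Appendix: compactness of the set of trajectories}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
Every $v\in F(t,x)$ satisfies $|v|\le c+L|x|$, where $c=\max_{t,w}|g(t,0,w)|$.
By Gronwall's inequality, the trajectories in $\Traj(K)$ stay in one ball, and
so they have a common Lipschitz constant. By the Arzel\`a--Ascoli theorem, it
remains to show that $\Traj(K)$ is closed.

The function $H(t,x,p)=\max_{w\in U}p\cdot g(t,x,w)$ is continuous, and every
trajectory satisfies
\[
p\cdot\big(y(t)-y(s)\big)\le\int_s^tH\big(r,y(r),p\big)\dd r
\qquad\text{for all }p\in\R^n,\quad \tau_0\le s<t\le\tau .
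\]
A uniform limit $y$ of elements of $\Traj(K)$ is Lipschitz, ends in $K$, and
inherits this inequality. Wherever $y$ is differentiable, it follows that
$p\cdot\dot y(t)\le H(t,y(t),p)$ for all $p$. Since $H(t,y(t),\cdot)$ is the
support function of the closed convex set $F(t,y(t))$, we obtain
$\dot y(t)\in F(t,y(t))$. Hence $y\in\Traj(K)$.
\end{proof}

\end{document}
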